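\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
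\newcommand{\eps}{\varepsilon}

\title[Alternating quotients of a Kazhdan group]{Alternating quotients of a Kazhdan group: every degree and exponential multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a group with Kazhdan's property (T) that maps onto the alternating group $\Alt(n)$ for every $n$. More precisely, for each integer $c$ there is a hyperbolic Kazhdan group that maps onto the direct product of $c^n$ copies of $\Alt(n)$ for all $n$. This answers a question of Bartholdi and Kassabov, who obtained quasipolynomially many copies along a sparse set of degrees. The proof attaches an accumulator, controlled by a Tanner code, to finite actions of $\SL_3(\F_5[t])$, and estimates the spectral gap of the resulting group by symmetrization.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a countable group with Kazhdan's property (T). Such a group is finitely generated, and the Cayley graphs of its finite quotients are expanders. It is natural to ask which families of finite groups are quotients of a single Kazhdan group, and in how many ways. For the finite simple groups of Lie type and rank at least two, a common Kazhdan cover was constructed by Ershov, Jaikin-Zapirain and Kassabov \cite{EJK}. For the alternating groups the problem goes back to Lubotzky \cite[Problems 10.3.2--10.3.4]{Lub}; see the introduction of \cite{BK} for its history.

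Kassabov \cite{Kas07} proved that the groups $\Alt(n)$ admit expanding generating sets of bounded size. There is also a group with the weaker property $(\tau)$ that maps onto all of them \cite{EJK}. The first Kazhdan group known to have infinitely many alternating quotients was $\Aut(F_5)$, by the work of Gilman \cite{Gil} and of Kaluba, Nowak and Ozawa \cite{KNO}. Caprace and Kassabov \cite{CK} found further examples among groups of polynomial automorphisms. In these constructions the degree is the size of an orbit of an algebraically defined action, and it cannot be prescribed.

Bartholdi and Kassabov \cite{BK} studied multiplicities. For each $d\geq 2$ they constructed a Kazhdan group that maps onto the product of $p^{k^{d+1}}$ copies of $\Alt(p^{(d+2)k}-1)$, for all large primes $p$ and all $k\geq1$. The number of copies is thus quasipolynomial in the degree. They asked whether a Kazhdan group can map onto $\Alt(n)^{f(n)}$ for infinitely many $n$ with $f(n)\approx\exp(n)$, or at least with $f(n)\geq\exp(n^\alpha)$ for some $\alpha>0$. We show that exponential multiplicity can be achieved in all degrees simultaneously.

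\begin{theorem*}[Theorem \ref{t:main}]
For every integer $c\geq2$ there is a group with property (T) that, for every $n\geq1$, maps onto $\Sym(n)$ and onto
$$
\Alt(n)^{c^n}.
$$
The group can be chosen to be torsion-free and hyperbolic.
\end{theorem*}

In particular, a Kazhdan group can have exponentially many maximal subgroups of every index $n\geq5$, and exponentially many irreducible unitary representations of every dimension $n\geq4$. Together with \cite{EJK}, the theorem gives one Kazhdan group that maps onto all non-abelian finite simple groups other than those of Lie type and rank one.

A $k$-generated group has at most $(n!)^k$ homomorphisms to $\Alt(n)$. Finite generation alone therefore forces $\log f(n)=O(n\log n)$, and our exponent is within a logarithmic factor of this bound. We do not determine whether a Kazhdan group can have superexponential multiplicities.

Our construction has some resemblance to the work of Marcinkowski and Mizerka \cite{MM} on the product replacement algorithm. They enlarge finite actions of the Kazhdan group $\SAut(F_k)$ by an accumulator, an additional register that is updated using the contents of the others. All the enlarged actions come from one semidirect product. They prove an inequality $\Delta^2\geq\lambda\Delta$ for that group by splitting $\Delta^2$ into parts and symmetrizing over the indices, following \cite{Oza,KKN}.

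We work with an arbitrary Kazhdan group $\Lambda$ acting on a set $X$. Our accumulator has a bounded number $m$ of states, so it enlarges $X$ only by a constant factor. Two more ingredients are needed. First, the accumulator is updated according to words of an error-correcting code on $X$. The large distance of the code gives property (T) for the semidirect product. Its large rate gives exponentially many actions, and also lets us adjust the number of points exactly. Second, the accumulator is allowed to control the motion in $X$. This destroys the semidirect product structure and makes the actions alternating. The main point is that property (T) survives the second step. The estimates are done by hand, and the computer-assisted results of \cite{KNO,KKN,MM} are not used.

Let us mention some other related work. Kazhdan groups with at least $\exp(n^\beta)$ subgroups of index $n$, for some $\beta>0$ and infinitely many $n$, arise from Golod--Shafarevich theory \cite{Ers}. Those subgroups come from finite $p$-quotients. Matrix groups over rings of functions, acting fibre by fibre, were already used in \cite{Kas07}, and the link between codes and expansion in semidirect products appears in \cite{ALW}. Our groups are close to the alternating full groups of \cite{Nek}. Property (T) for full groups of a different kind, the higher Brin--Thompson groups, was recently proved in \cite{FSS}; these have no non-trivial finite quotients. For recent work on representation growth and on direct powers in expanding families of finite groups, see \cite{Jez,LS}.

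\textbf{Outline}. Section \ref{s:angles} recalls a criterion for property (T) in terms of angles between subgroups. In Section \ref{s:codes} we construct the codes and study their weights. In Section \ref{s:acc} we attach the accumulator and define the groups $\Gamma_m$. In Section \ref{s:main} we show that $\Gamma_m$ has property (T) and count its alternating quotients. Section \ref{s:cons} lists some consequences.

\section{Angles between subgroups}\label{s:angles}

All groups whose representations we consider are countable and discrete. Given a unitary representation of $\Gamma$ and a subgroup $G\leq\Gamma$, we write $P_G$ for the orthogonal projection onto the $G$-invariant vectors.

A bounded sequence of vectors $(v_k)$ is \textit{almost invariant} if $\|gv_k-v_k\|\to0$ for every $g\in\Gamma$. We call a subset $A\subseteq\Gamma$ \textit{rigid in $\Gamma$} if this convergence is uniform on $A$, for every almost invariant sequence in every unitary representation. This is relative property (T) for subsets, see \cite{CorRel}. We use the following standard facts.

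\begin{enumerate}[label=(\roman*)]
\item Finite sets are rigid. Subsets, conjugates and finite products of rigid sets are rigid.
\item A homomorphism $\Gamma'\to\Gamma$ sends sets rigid in $\Gamma'$ to sets rigid in $\Gamma$.
\item A subgroup $G$ is rigid if and only if $\|v_k-P_Gv_k\|\to0$ for all almost invariant sequences. Indeed, $\|v-P_Gv\|\leq\sup_{g\in G}\|gv-v\|\leq2\|v-P_Gv\|$.
\item The group $\Gamma$ has property (T) if and only if it is rigid in itself.
\end{enumerate}

For subgroups $G,H\leq\Gamma$ put
$$
\eps(G,H)=\sup\|P_GP_H-P_{\la G,H\ra}\|,
$$
where the supremum is taken over all unitary representations of $\la G,H\ra$. This number is symmetric in $G$ and $H$. If $H$ normalizes $G$, then the two projections commute and $\eps(G,H)=0$.

The next lemma is a form of the angle criterion of Dymara--Januszkiewicz \cite{DJ}, Ershov--Jaikin-Zapirain \cite{EJ} and Kassabov \cite{Kas11}. We include a proof by squaring a Laplacian. The estimate for the mixed terms is of the kind used in \cite{FNW}.

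\begin{lemma}\label{l:criterion}
Let $G_1,G_2,G_3$ be rigid subgroups of $\Gamma$, and suppose that $\eps(G_i,G_j)\leq\eps_{ij}=\eps_{ji}$ for $i\neq j$. Put $\eps_{ii}=0$. If the largest eigenvalue $\theta$ of the matrix $(\eps_{ij})$ is smaller than $1$, then $G=\la G_1,G_2,G_3\ra$ is rigid in $\Gamma$.
\end{lemma}

\begin{proof}
Fix a unitary representation of $\Gamma$. Let $P_i=P_{G_i}$, $Q_i=1-P_i$ and
$$
\Delta=Q_1+Q_2+Q_3.
$$
Take $i\neq j$ and write $\eps=\eps_{ij}\leq\theta<1$. The spectrum of $P_jP_iP_j$ lies in $[0,\eps^2]\cup\{1\}$, so that of $P_jQ_iP_j$ lies in $\{0\}\cup[1-\eps^2,1]$. The operator $Q_iP_jQ_i$ has the same non-zero spectrum as $P_jQ_iP_j$. Hence the spectrum of $Q_iQ_jQ_i$ lies in $[0,\eps^2]\cup\{1\}$. If $Q$ is the projection onto the intersection of the ranges of $Q_i$ and $Q_j$, we get $\|Q_jQ_i-Q\|\leq\eps$. Therefore
$$
\re\la Q_iv,Q_jv\ra=\|Qv\|^2+\re\la(Q_jQ_i-Q)Q_iv,Q_jv\ra\geq-\eps_{ij}\|Q_iv\|\|Q_jv\|.
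$$
Summing over $i$ and $j$, we obtain
$$
\la\Delta^2v,v\ra\geq\sum_i\|Q_iv\|^2-\sum_{i\neq j}\eps_{ij}\|Q_iv\|\|Q_jv\|\geq(1-\theta)\la\Delta v,v\ra.
$$
The kernel of $\Delta$ is the space of $G$-invariant vectors, so $\Delta\geq(1-\theta)(1-P_G)$. For an almost invariant sequence we have $\la\Delta v_k,v_k\ra\to0$, because each $G_i$ is rigid. Thus $\|v_k-P_Gv_k\|\to0$.
\end{proof}

We estimate angles by symmetrization.

\begin{lemma}\label{l:sym}
Let $G$ and $H$ be subgroups of $\Gamma$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $H$ is finite, and let $N$ be generated by the $H$-conjugates of $G$. If the operator
$$
S=\frac1{|H|}\sum_{h\in H}P_{hGh^{-1}}
$$
has norm at most $a$ in every unitary representation of $N$ without non-zero invariant vectors, then $\eps(G,H)^2\leq a$.
\item If $G=\bigcup_k G^{(k)}$ and $H=\bigcup_k H^{(k)}$ are increasing unions of subgroups, then $\eps(G,H)\leq\sup_k\eps(G^{(k)},H^{(k)})$.
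\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $P_HP_GP_H=P_HSP_H$ and $P_{\la G,H\ra}=P_HP_NP_H$. Hence
$$
\|P_GP_H-P_{\la G,H\ra}\|^2=\|P_H(S-P_N)P_H\|\leq a.
$$
In (b) the projections associated with $G^{(k)}$, $H^{(k)}$ and $\la G^{(k)},H^{(k)}\ra$ converge strongly to those associated with $G$, $H$ and $\la G,H\ra$. Norm bounds pass to strong limits.
\end{proof}

\section{Tanner codes over a Kazhdan group}\label{s:codes}

From now on $\F=\F_5$ is the field with five elements and $\Lambda$ is a group with property (T). If $\Lambda$ acts on a set $X$, then the space $\F^X$ of all functions $X\to\F$ is an $\F[\Lambda]$-module. For finite $X$, the weight $\wt(f)$ of $f\in\F^X$ is the size of its support.

We need a module that has many homomorphisms to every $\F^X$, but still gives a Kazhdan semidirect product. We obtain it by imposing the parity checks of a Tanner code \cite{Tan} as relations. The proof below is the distance estimate of Sipser and Spielman \cite{SS}, applied to invariant measures in place of finite graphs. The use of measures on the dual group is standard, see \cite{BHV,CT}.

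\begin{lemma}\label{l:module}
Let $\eta>0$. There are a countable $\F[\Lambda]$-module $M$ and an element $e\in M$ such that $M\rtimes\Lambda$ has property (T) and, for every finite $\Lambda$-set $X$, the linear code
$$
\cC(X)=\{\varphi(e)\colon\varphi\in\Hom_\Lambda(M,\F^X)\}\subseteq\F^X
$$
has dimension at least $(1-\eta)|X|$.
\end{lemma}

\begin{proof}
By the Gilbert--Varshamov bound, there is $\delta>0$ such that for every large $d$ some subspace $\cD\leq\F^d$ has codimension at most $\eta d/2$ and has no non-zero vector of weight less than $\delta d$.

By property (T), there are arbitrarily long lists $s_1,\dots,s_d\in\Lambda$, with repetitions allowed, such that
\begin{equation}\label{eq:gap}
\Big\|\frac1d\sum_{i=1}^d\pi(s_i)\Big\|\leq\frac\delta2
\end{equation}
for every unitary representation $\pi$ of $\Lambda$ without non-zero invariant vectors. Indeed, one can expand a high power of the lazy averaging operator of a finite symmetric generating set. Fix such a list, long enough for $\cD$ to exist.

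Let $M_0$ be the $\F[\Lambda]$-module with generators $e_1,\dots,e_d$ and relations
\begin{equation}\label{eq:checks}
\sum_ih_ie_i=0,\qquad\sum_ih_i\,s_ie_i=0\qquad\text{for all }h\in\cD^\perp.
\end{equation}
Put $M=M_0^d$ and $e=(e_1,\dots,e_d)$.

\underline{\textit{The dimension.}} An element of $\Hom_\Lambda(M_0,\F^X)$ is a $d$-tuple of functions satisfying $2\dim\cD^\perp\leq\eta d$ linear equations with values in $\F^X$. This space has dimension at least $(1-\eta)d|X|$. Composing with the $i$-th projection $M\to M_0$ shows that the $i$-th function of such a tuple belongs to $\cC(X)$. Thus the space embeds in $\cC(X)^d$, and $\dim\cC(X)\geq(1-\eta)|X|$.

\underline{\textit{Invariant measures.}} Identify the Pontryagin dual of $M_0$ with the compact metrizable group $\widehat M_0=\Hom(M_0,\F)$. Define
$$
T_i=\{\chi\in\widehat M_0\colon\chi(e_i)\neq0\},\qquad L=\bigcup_iT_i,\qquad R=\bigcup_is_iT_i.
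$$
Here $s_iT_i=\{\chi\colon\chi(s_ie_i)\neq0\}$. We claim that every finite $\Lambda$-invariant measure $\mu$ on $\widehat M_0$ satisfies
\begin{equation}\label{eq:measure}
\tau:=\frac1d\sum_i\mu(T_i)\geq\frac{\delta^2}2\,\mu(\widehat M_0\setminus\{0\}).
\end{equation}
By ergodic decomposition, we may assume that $\mu$ is an ergodic probability measure. If $\tau=0$, then almost every $\chi$ vanishes on all translates of all $e_i$. So $\mu$ is concentrated at $0$ and the claim holds.

Assume that $\tau>0$. By \eqref{eq:checks}, the vectors $(\chi(e_i))_i$ and $(\chi(s_ie_i))_i$ belong to $\cD$. Hence every point of $L$ lies in at least $\delta d$ of the sets $T_i$, and every point of $R$ lies in at least $\delta d$ of the sets $s_iT_i$. It follows that $\mu(L),\mu(R)\leq\tau/\delta$. Since $s_iT_i\subseteq s_iL\cap R$, inequality \eqref{eq:gap} for the functions of mean zero in $L^2(\mu)$ gives
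$$
\tau\leq\frac1d\sum_i\mu(s_iL\cap R)\leq\mu(L)\mu(R)+\frac\delta2\sqrt{\mu(L)\mu(R)}\leq\frac{\tau^2}{\delta^2}+\frac\tau2.
$$
Thus $\tau\geq\delta^2/2$, which proves the claim.

\underline{\textit{Property (T).}} Let $v$ be a $\Lambda$-invariant vector in a unitary representation of $M_0\rtimes\Lambda$. Its spectral measure on $\widehat M_0$ is $\Lambda$-invariant, and \eqref{eq:measure} reads
$$
\|v-P_{M_0}v\|^2\leq\frac2{\delta^2d}\sum_i\|v-P_{\F e_i}v\|^2.
$$
Let $(v_k)$ be almost invariant. As $\Lambda$ is Kazhdan, $\|v_k-P_\Lambda v_k\|\to0$. Apply the inequality to $P_\Lambda v_k$. The groups $\F e_i$ are finite, so the right-hand side tends to zero. Hence $M_0$ is rigid in $M_0\rtimes\Lambda$. The group $M\rtimes\Lambda$ is the product of its rigid subgroup $\Lambda$ and $d$ rigid copies of $M_0$, so it has property (T).
\end{proof}

We fix $M$ and $e$ given by Lemma \ref{l:module} for $\eta=1/1000$. Since $5^{0.999}>4.99$, we have
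\begin{equation}\label{eq:size}
|\cC(X)|\geq4.99^{|X|}.
\end{equation}
A code of this size has many different weights, by a bound of Delsarte \cite{Del} whose proof we recall below. This is what will allow us to reach every degree.

\begin{lemma}\label{l:weights}
Let $X$ be a finite $\Lambda$-set with $N\geq1$ elements. Every integer $u$ with $N/2\leq u\leq3N/2$ is equal to $\wt(f_1)+\wt(f_2)$ for some $f_1,f_2\in\cC(X)$.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_s$ be the distinct non-zero weights occurring in $\cC(X)$. For $f\in\cC(X)$ consider the real function $y\mapsto\prod_j(\wt(y-f)-w_j)$ on $\F^X$. It is non-zero at $f$ and vanishes on the rest of $\cC(X)$, so these functions are linearly independent. They lie in the span of the functions that depend on at most $s$ coordinates. Hence
$$
|\cC(X)|\leq\sum_{i\leq s}\binom Ni4^i\leq\Big(\frac43\Big)^s\sum_{i\leq N}\binom Ni3^i=\Big(\frac43\Big)^s4^N.
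$$
Since $4\cdot(4/3)^{3/4}<4.97$, inequality \eqref{eq:size} forces $s>3N/4$. Thus fewer than $N/4$ integers in $[0,N]$ fail to be weights. There are more than $N/2$ integers $w$ such that both $w$ and $u-w$ lie in $[0,N]$. For at least one of them, both numbers are weights.
\end{proof}

\section{Permutation groups with an accumulator}\label{s:acc}

Let $X$ be a non-empty $\Lambda$-set, possibly infinite. We call a submodule $W\leq\F^X$ \textit{admissible} if it is countable, contains the constant functions, and $W\rtimes\Lambda$ has property (T). Fix an admissible $W$, and let $\cB$ be the Boolean algebra of subsets of $X$ generated by the level sets of its elements. It is countable and $\Lambda$-invariant.

For a finite group $H$, let $H[\cB]$ be the group of maps $X\to H$ whose level sets belong to $\cB$, with pointwise multiplication. The group $\Lambda$ acts on it by translations. If $H$ permutes a set $B$, then $H[\cB]\rtimes\Lambda$ acts on $X\times B$ by
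$$
\lambda.(x,b)=(\lambda x,b),\qquad g.(x,b)=(x,g(x)b),
$$
where $\lambda\in\Lambda$ and $g\in H[\cB]$. We call the second coordinate the \textit{accumulator}.

If $H$ is generated by a family of subgroups, then $H=H_1\cdots H_l$ for some finite sequence of members of this family. Choosing a factorization for each element of $H$, we see that
\begin{equation}\label{eq:product}
H[\cB]=H_1[\cB]\cdots H_l[\cB].
\end{equation}

The proof of the next lemma follows the treatment of elementary matrix groups in \cite{EJ}. It is the reason for working over a field with more than four elements.

\begin{lemma}\label{l:SL3}
The subgroup $\SL_3(\F)[\cB]$ is rigid in $\SL_3(\F)[\cB]\rtimes\Lambda$.
\end{lemma}

\begin{proof}
Write $E_{ij}(f)$ for the elementary matrices. The subgroups $E_{12}(W)$, $E_{23}(W)$ and $E_{31}(W)$ are rigid, since $W\rtimes\Lambda$ is Kazhdan.

The group that they generate contains $\SL_3(\F)$, because $1\in W$. By the commutator relations, it contains every $E_{ij}(f)$ with $f$ in the ring generated by $W$. This ring contains the indicator $1-(w-\alpha)^4$ of each level set $\{w=\alpha\}$ with $w\in W$. So it consists of all functions with level sets in $\cB$. By \eqref{eq:product}, the three subgroups generate $\SL_3(\F)[\cB]$.

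Let $V\leq W$ be a finite subspace. The $E_{23}(V)$-conjugates of $E_{12}(V)$ generate a finite abelian group $N$, because
$$
E_{23}(w)E_{12}(u)E_{23}(w)^{-1}=E_{12}(u)E_{13}(-uw).
$$
A character $\chi$ of $N$ is trivial on the conjugate corresponding to $w$ exactly when $\chi(E_{12}(u))=\chi(E_{13}(uw))$ for all $u\in V$. The set of such $w$ is empty or is an affine subspace of $V$. If $\chi$ is non-trivial, then this set is not all of $V$, so its density is at most $1/5$. The two parts of Lemma \ref{l:sym} now give $\eps(E_{12}(W),E_{23}(W))\leq1/\sqrt5$.

The same bound holds for the other two pairs, by a cyclic permutation of the indices. Lemma \ref{l:criterion} applies with $\theta=2/\sqrt5$.
\end{proof}

We now make two changes to the action on $X\times B$. We give the accumulator extra states over some points of $X$, and we let the element of $\Lambda$ that moves $x$ depend on the accumulator.

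Let $m\geq120$ and $B=\{1,\dots,m\}$. Fix $Z_1,Z_2\in\cB$ and two new symbols $*_1,*_2$. Put
$$
E_x=\{*_i\colon x\in Z_i\},\qquad Y=\{(x,b)\colon x\in X,\ b\in B\cup E_x\}.
$$
For $b\in B$ we call $X\times\{b\}$ a \textit{sheet}. The following two groups act on $Y$.

\begin{itemize}
\item \textbf{Accumulator moves.} Let $K$ be the group of all $g\in\Alt(B\cup\{*_1,*_2\})[\cB]$ such that $g(x)\in\Alt(B\cup E_x)$ for every $x$. It acts by $g.(x,b)=(x,g(x)b)$.
\item \textbf{Sheet moves.} An element $(\lambda_b)_{b\in B}\in\Lambda^B$ sends $(x,b)$ to $(\lambda_bx,b)$ for $b\in B$, and fixes the points $(x,*_i)$.
\end{itemize}

We use the same notation for $\Lambda^B$ and its image in $\Sym(Y)$, and write $\Lambda_b$ for its $b$-th factor. Define the countable group
$$
\Gamma_m=\la K,\Lambda^B\ra\leq\Sym(Y).
$$
It depends also on $X$, $W$, $Z_1$ and $Z_2$. Note that the sets $Z_i$ need not be $\Lambda$-invariant.

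\begin{lemma}\label{l:rigid}
The subgroups $K$ and $\Lambda^B$ are rigid in $\Gamma_m$.
\end{lemma}

\begin{proof}
The group $\Lambda^B$ is Kazhdan, so only $K$ needs an argument. The perfect group $\SL_3(\F)$ acts on the $31$ points of the projective plane over $\F$. Identifying these points with a subset of $B$, we get a non-trivial image $H\leq\Alt(B)$. Together with the diagonal copy of $\Lambda$ in $\Lambda^B$, this defines a homomorphism $\SL_3(\F)[\cB]\rtimes\Lambda\to\Gamma_m$. By Lemma \ref{l:SL3}, the group $H[\cB]$ is rigid in $\Gamma_m$.

For $E\subseteq\{*_1,*_2\}$, let $K_E$ consist of the elements of $K$ that are trivial outside the set $\{x\colon E_x=E\}\in\cB$. Then $K$ is the product of the four groups $K_E$. The simple group $\Alt(B\cup E)$ is generated by conjugates of $H$. By \eqref{eq:product}, the group $K_E$ is a product of finitely many $K_E$-conjugates of $K_E\cap H[\cB]$. Hence it is rigid.
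\end{proof}

\section{Proof of the main result}\label{s:main}

We first choose three generating subgroups of $\Gamma_m$ such that each pair lies in a group that we understand. Then we estimate their angles and deduce property (T). Finally, we choose $X$ and $W$ so that $Y$ splits into finite orbits of the required sizes.

\subsection{Three generating subgroups}

Fix a partition $B=J_0\sqcup J_1\sqcup J_2$ with $|J_0|=16$ and $|J_1|=\lceil m/2\rceil+1$. Since $m\geq120$, we have
\begin{equation}\label{eq:J}
\frac{m-|J_1|}{m-2}\leq\frac12,\qquad\frac{|J_0|+|J_1|}m\leq\frac23.
\end{equation}
Define
\begin{align*}
G_1&=\{g\in K\colon g(x)\in\Alt(J_0\cup E_x)\times\Alt(J_1)\text{ for all }x\in X\},\\
G_2&=\Alt(B),\text{ viewed as a group of constant maps in }K,\\
G_3&=\{(\lambda_b)\in\Lambda^B\colon\lambda_b=1\text{ for }b\in J_0,\text{ and }\lambda_b=\lambda_{b'}\text{ for }b,b'\in J_1\}.
\end{align*}
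No condition is imposed on the coordinates in $J_2$.

Recall that a transitive group of permutations of a finite set which is generated by $3$-cycles is the full alternating group. So for each $E\subseteq\{*_1,*_2\}$, the $\Alt(B)$-conjugates of $\Alt(J_0\cup E)$ generate $\Alt(B\cup E)$. By \eqref{eq:product}, the $G_2$-conjugates of $G_1$ generate $K$. Since $J_2\neq\emptyset$, the $G_2$-conjugates of $G_3$ generate $\Lambda^B$. Thus $\Gamma_m=\la G_1,G_2,G_3\ra$.

The group $G_1$ is a direct product of two factors. The first is supported on the sheets in $J_0$ and on the extra points. The group $G_3$ fixes all these points, so it commutes with this factor. The second factor is $\Alt(J_1)[\cB]$. It is normalized by $G_3$, because $G_3$ moves all sheets in $J_1$ in the same way and $\cB$ is $\Lambda$-invariant. Therefore
\begin{equation}\label{eq:13}
\eps(G_1,G_3)=0.
\end{equation}

\subsection{Symmetrization}

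In this subsection $\sigma$ is a uniformly random element of $\Alt(B)$, and $\mathbb E$ is the average over $\sigma$.

\begin{lemma}\label{l:23}
We have $\eps(G_3,G_2)^2\leq4/9$.
\end{lemma}

\begin{proof}
We use Lemma \ref{l:sym}(a). Let $V$ be a unitary representation of $\Lambda^B$ without non-zero invariant vectors. The projections $P_{\Lambda_b}$ commute with each other and with $\Lambda^B$. Hence $V$ is the orthogonal sum of the subrepresentations
$$
V_T=\prod_{b\in T}(1-P_{\Lambda_b})\prod_{b\notin T}P_{\Lambda_b}\,V,\qquad\emptyset\neq T\subseteq B.
$$
If $T$ meets $\sigma J_2$, then $\sigma G_3\sigma^{-1}$ contains some $\Lambda_b$ with $b\in T$, so $P_{\sigma G_3\sigma^{-1}}$ vanishes on $V_T$. For $|T|\geq2$, the probability that $T$ misses $\sigma J_2$ is at most $(2/3)^2$, by \eqref{eq:J}.

Let $T=\{b\}$. On $V_T$ every factor other than $\Lambda_b$ acts trivially. Thus $P_{\sigma G_3\sigma^{-1}}$ vanishes on $V_T$ also when $b\in\sigma J_1$. The remaining event $b\in\sigma J_0$ has probability $16/m<4/9$.

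In both cases $\mathbb E\,P_{\sigma G_3\sigma^{-1}}$ has norm at most $4/9$ on $V_T$.
\end{proof}

The last angle reduces to a computation in one finite alternating group.

\begin{lemma}\label{l:finite}
Let $E\subseteq\{*_1,*_2\}$ and $H=\Alt(J_0\cup E)\times\Alt(J_1)$. In every unitary representation $V$ of $\Alt(B\cup E)$ without non-zero invariant vectors, the operator $S=\mathbb E\,P_{\sigma H\sigma^{-1}}$ has norm at most $1/2$.
\end{lemma}

\begin{proof}
The positive operator $S$ commutes with $\Alt(B)$. So it preserves the space $V_0$ of $\Alt(B)$-invariant vectors, as well as its orthogonal complement.

\underline{\textit{The space $V_0^\perp$.}} Let $j=|J_1|$. We have $S\leq S_1$, where $S_1=\mathbb E\,P_{\Alt(\sigma J_1)}$. As an element of the group algebra, $S_1$ is central in $\mathbb C[\Sym(B)]$. Every non-trivial irreducible representation of $\Alt(B)$ occurs in an irreducible representation $\rho$ of $\Sym(B)$ whose Young diagram is neither a single row nor a single column. Taking traces, we see that $S_1$ acts on $\rho$ by the scalar $\dim\rho^{\Alt(J_1)}/\dim\rho$. By the branching rule, this is the proportion of standard tableaux of that shape in which $1,\dots,j$ all lie in the first row or all lie in the first column.

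Let $a_i$ be the number of standard tableaux whose second row begins with $i$. If the second row begins with $i+1$, where $i\geq3$, then $i$ is in the first row and not in the first column. Exchanging $i$ and $i+1$ gives a standard tableau again. Hence $a_3\geq a_4\geq\dots\geq a_m$. The number of tableaux with $1,\dots,j$ in the first row is therefore
$$
a_{j+1}+\dots+a_m\leq\frac{m-j}{m-2}\,(a_3+\dots+a_m).
$$
The sum on the right counts the tableaux with $2$ in the first row. Transposing gives the corresponding inequality for the first column. In every tableau the entry $2$ lies in exactly one of these two positions. Adding the inequalities shows that the scalar is at most $(m-j)/(m-2)\leq1/2$.

\underline{\textit{The space $V_0$.}} If $E=\emptyset$, then $V_0=0$. Otherwise let $v\in V_0$ be a unit vector and put $\phi(g)=\re\la gv,v\ra$. The set
$$
D=\{g\in\Alt(B\cup E)\colon gE\subseteq B\}
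$$
is a single double coset of $\Alt(B)$. Indeed, $\Alt(B)$ is the pointwise stabilizer of $E$ and is $2$-transitive on $B$. So $\phi$ takes a constant value $\gamma$ on $D$.

For $I\in\{B,J_0\}$, a uniformly random element of $\Alt(I\cup E)$ lies outside $D$ with probability at most $|E|^2/|I|\leq4/|I|$. The average of $\phi$ over $\Alt(B\cup E)$ is zero, and $|\phi|\leq1$. Since $4/m\leq1/30$, we get $\gamma\leq1/29$. Averaging over $\Alt(J_0\cup E)$ now gives
\[
\la Sv,v\ra=\la P_Hv,v\ra\leq\la P_{\Alt(J_0\cup E)}v,v\ra\leq\frac1{29}+\frac14<\frac12.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:12}
We have $\eps(G_1,G_2)^2\leq1/2$.
\end{lemma}

\begin{proof}
The algebra $\cB$ is an increasing union of finite subalgebras containing $Z_1$ and $Z_2$. By Lemma \ref{l:sym}(b), we may replace $\cB$ by one of them in the definitions of $G_1$ and $K$. These definitions do not involve the action of $\Lambda$.

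On each atom $U$ of the finite algebra, $E_x$ is equal to a fixed set $E_U$. Thus
$$
K=\prod_U\Alt(B\cup E_U),\qquad G_1=\prod_UH_U,\qquad H_U=\Alt(J_0\cup E_U)\times\Alt(J_1).
$$
The group $G_2$ is embedded diagonally, and the $G_2$-conjugates of $G_1$ generate $K$.

Consider a non-trivial irreducible representation of $K$. For some atom $U$, the factor $\Alt(B\cup E_U)$ has no non-zero invariant vectors in it. Since $H_U\leq G_1$, Lemma \ref{l:finite} gives
$$
\mathbb E\,P_{\sigma G_1\sigma^{-1}}\leq\mathbb E\,P_{\sigma H_U\sigma^{-1}}\leq\frac12.
$$
We conclude by Lemma \ref{l:sym}(a).
\end{proof}

\begin{theorem}\label{t:T}
Let $\Lambda$ be a Kazhdan group acting on $X$, let $W\leq\F^X$ be admissible, and let $Z_1,Z_2\in\cB$. Then $\Gamma_m$ has property (T) for every $m\geq120$.
\end{theorem}

\begin{proof}
The subgroups $G_1,G_2,G_3$ generate $\Gamma_m$, and they are rigid by Lemma \ref{l:rigid}. By \eqref{eq:13} and Lemmas \ref{l:23} and \ref{l:12}, we can take
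$$
\eps_{13}=0,\qquad\eps_{23}=\frac23,\qquad\eps_{12}=\frac1{\sqrt2}
$$
in Lemma \ref{l:criterion}. The largest eigenvalue of this matrix is $\sqrt{4/9+1/2}=\sqrt{17/18}<1$.
\end{proof}

\begin{remark}
The diagonal copy of $\Lambda$ on the sheets in $J_1$ is not needed to generate $\Gamma_m$, but the estimate depends on it. Without it, the case $|T|=1$ in Lemma \ref{l:23} would give $(|J_0|+|J_1|)/m>1/2$, and the two bounds would add up to more than $1$.
\end{remark}

\subsection{Counting the quotients}

Let $\Lambda=\SL_3(\F[t])$. It is a lattice in $\SL_3(\F(\!(t^{-1})\!))$ and hence has property (T), see \cite[Chapter 1]{BHV}. For $a\geq1$ and $q=5^a$, choose a ring epimorphism $\F[t]\to\F_q$. It induces an epimorphism of $\Lambda$ onto the perfect group $\SL_3(\F_q)$. So $\Lambda$ acts on the projective plane $X_a$ over $\F_q$, and it does so $2$-transitively and by even permutations. The numbers $N_a=|X_a|=q^2+q+1$ are odd, and
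$$
N_1=31,\qquad N_a<N_{a+1}\leq25N_a.
$$

Fix an integer $r\geq4$. Let $\Omega$ be the set of all tuples
$$
\omega=(a;f_1,\dots,f_r),\qquad a\geq1,\quad f_1,\dots,f_r\in\cC(X_a),\quad f_3\text{ non-constant}.
$$
For each $\omega$ take a copy $X_\omega$ of $X_a$, and let $X=\bigsqcup_{\omega\in\Omega}X_\omega$. Let $F_i\in\F^X$ be the function equal to $f_i$ on $X_\omega$, for every $\omega$.

Since $\F^X=\prod_\omega\F^{X_\omega}$, the definition of $\cC(X_a)$ provides module homomorphisms $\varphi_i\colon M\to\F^X$ with $\varphi_i(e)=F_i$. Put
$$
W=\F\cdot1+\varphi_1(M)+\dots+\varphi_r(M).
$$
The group $W\rtimes\Lambda$ is a finite product of rigid subgroups, so $W$ is admissible. Let $Z_1$ and $Z_2$ be the supports of $F_1$ and $F_2$. With these choices, each $\Gamma_m$ with $m\geq120$ is a Kazhdan group. It preserves the part $Y_\omega$ of $Y$ that lies over $X_\omega$, and
\begin{equation}\label{eq:degree}
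|Y_\omega|=mN_a+\wt(f_1)+\wt(f_2).
\end{equation}

\begin{lemma}\label{l:onto}
For every $\omega\in\Omega$, the image of $\Gamma_m$ in $\Sym(Y_\omega)$ is $\Alt(Y_\omega)$.
\end{lemma}

\begin{proof}
Accumulator moves and sheet moves are even on $Y_\omega$. Call two points of $X_\omega$ equivalent if no function in $W$ separates them. This relation is $\Lambda$-invariant, and it has more than one class because $f_3$ is non-constant. By $2$-transitivity, its classes are single points. Hence every subset of $X_\omega$ is the intersection of $X_\omega$ with a set in $\cB$.

It follows that the image of $K$ contains every $3$-cycle supported in a fibre $\{x\}\times(B\cup E_x)$. Given $x,y\in X_\omega$, choose $\lambda\in\Lambda$ with $\lambda x=y$ and let it act on the first sheet only. It conjugates a $3$-cycle on $(x,1),(x,2),(x,3)$ to a $3$-cycle on $(y,1),(x,2),(x,3)$. So the $3$-cycles in the image generate a transitive group, which must be $\Alt(Y_\omega)$.
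\end{proof}

\begin{lemma}\label{l:distinct}
Let $\omega=(a;f_1,\dots,f_r)$ and $\omega'=(a;f'_1,\dots,f'_r)$ be distinct elements of $\Omega$. The actions of $\Gamma_m$ on $Y_\omega$ and $Y_{\omega'}$ have different kernels.
\end{lemma}

\begin{proof}
Suppose that the kernels agree. Then the two alternating groups have the same degree $n>6$. Every automorphism of $\Alt(n)$ is induced by $\Sym(n)$, so there is a $\Gamma_m$-equivariant bijection $\psi\colon Y_\omega\to Y_{\omega'}$.

The first sheet is the set of points moved by $\Lambda_1$. Thus $\psi$ preserves it and induces a $\Lambda$-equivariant permutation of $X_a$. The stabilizer of a point of $X_a$ fixes no other point, so this permutation is the identity.

For $i\leq r$ and $\alpha\in\F$, let $g\in K$ be equal to the cycle $(1\,2\,3)$ on $\{F_i=\alpha\}$ and trivial elsewhere. In $Y_\omega$ it moves $(x,1)$ if and only if $f_i(x)=\alpha$. In $Y_{\omega'}$ it moves $(x,1)$ if and only if $f'_i(x)=\alpha$. Equivariance gives $f_i=f'_i$ for all $i$, a contradiction.
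\end{proof}

\begin{theorem}\label{t:main}
For every integer $c\geq2$ there is a group with property (T) that, for every $n\geq1$, maps onto $\Sym(n)$ and onto $\Alt(n)^{c^n}$. The group can be chosen to be torsion-free and hyperbolic.
\end{theorem}

\begin{proof}
Choose $r$ with $4^{r-3}\geq c^{3025}$, and construct the groups $\Gamma_m$ as above. Let $n\geq121N_1$. There is $a\geq1$ such that
$$
121N_a\leq n<121N_{a+1}\leq3025N_a.
$$
Put $m=\lfloor n/N_a-1/2\rfloor$. Then
$$
120\leq m\leq3024,\qquad N_a/2\leq n-mN_a<3N_a/2.
$$
By Lemma \ref{l:weights}, there are $f_1,f_2\in\cC(X_a)$ with $\wt(f_1)+\wt(f_2)=n-mN_a$. Fix them, and fix a non-constant $f_3\in\cC(X_a)$. By \eqref{eq:size}, the number of choices of $f_4,\dots,f_r$ is at least
$$
4^{(r-3)N_a}\geq c^{3025N_a}\geq c^n.
$$
By \eqref{eq:degree} and Lemmas \ref{l:onto} and \ref{l:distinct}, these choices give epimorphisms $\Gamma_m\to\Alt(n)$ with pairwise different kernels. Finitely many epimorphisms onto non-abelian simple groups with pairwise different kernels combine to an epimorphism onto the direct product \cite{Hall}. So $\Gamma_m$ maps onto $\Alt(n)^{c^n}$.

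The involution of $Y$ that exchanges the first two sheets normalizes both $K$ and $\Lambda^B$. Together with $\Gamma_m$ it generates a group $\Gamma_m'$ in which $\Gamma_m$ has index at most two, so $\Gamma_m'$ is Kazhdan. On $Y_\omega$ this involution is a product of $N_a$ transpositions, and $N_a$ is odd. Thus $\Gamma'_m$ maps onto $\Sym(n)$.

It follows that the finite direct product
$$
\Gamma=\prod_{m=120}^{3024}(\Gamma_m\times\Gamma'_m)\;\times\prod_{n<121N_1}\big(\Sym(n)\times\Alt(n)^{c^n}\big)
$$
has property (T) and has all the required quotients.

The last assertion follows from an observation of Cornulier \cite{CorHyp}. By \cite[Theorem 6.7]{Sha}, the Kazhdan group $\Gamma$ is a quotient of a finitely presented Kazhdan group $Q$. By \cite{OW}, every finitely presented group is the quotient of a torsion-free hyperbolic group by a normal subgroup with property (T). For $Q$, this hyperbolic group is an extension of two Kazhdan groups, so it is Kazhdan.
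\end{proof}

\section{Subgroups, representations and simple quotients}\label{s:cons}

\begin{corollary}\label{c:growth}
For every integer $c\geq2$ there is a hyperbolic Kazhdan group that, for every $n\geq5$, has at least $c^n$ conjugacy classes of maximal subgroups of index $n$, and at least $c^n$ inequivalent irreducible unitary representations of dimension $n-1$. Moreover, the profinite group $\prod_{n\geq5}\Alt(n)^{c^n}$ contains a finitely generated dense subgroup with property (T).
\end{corollary}

\begin{proof}
Take the group from Theorem \ref{t:main}. It has $c^n$ epimorphisms onto $\Alt(n)$ with different kernels. Each gives a primitive action on $n$ points, and an irreducible representation on the functions of sum zero. The kernel is determined by the conjugacy class of a point stabilizer, and also by the representation. For the last assertion, combine all these epimorphisms for $n\geq5$. Their kernels are pairwise different, so the image maps onto every finite subproduct.
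\end{proof}

The number of irreducible unitary representations of dimension at most $n$ of a Kazhdan group is bounded by $\exp(O(n^2))$, see \cite{HRV}. Corollary \ref{c:growth} shows that this general bound cannot be improved to $\exp(o(n))$, or to an exponential bound whose base is independent of the group.

\begin{corollary}
There is a Kazhdan group that maps onto every non-abelian finite simple group which is not of Lie type and rank one.
\end{corollary}

\begin{proof}
By \cite{EJK}, some Kazhdan group maps onto all finite simple groups of Lie type and rank at least two. Take its direct product with the group from Theorem \ref{t:main}, the sporadic groups and the Tits group. By the classification of finite simple groups, nothing is left out.
\end{proof}

\begin{remark}
Some restriction in rank one is necessary, since no Kazhdan group maps onto all the groups $\operatorname{PSL}_2(q)$, see \cite{EJK}.
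\end{remark}

\begin{remark}
Our construction cannot produce superexponential multiplicities. Each action is specified by a bounded number of $\F$-valued functions on a set of size at most $n$, so there are only $\exp(O(n))$ actions of degree $n$ among the $Y_\omega$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALW} N.~Alon, A.~Lubotzky and A.~Wigderson. Semi-direct product in groups and zig-zag product in graphs: connections and applications. In \emph{42nd IEEE Symposium on Foundations of Computer Science}, 2001.

\bibitem{BK} L.~Bartholdi and M.~Kassabov. Groups with property (T) and many alternating group quotients. \emph{Groups Geom. Dyn.} Preprint version: Property (T) and many quotients, arXiv:2308.14529.

\bibitem{BHV} B.~Bekka, P.~de~la Harpe and A.~Valette. \emph{Kazhdan's property (T)}. Cambridge University Press, 2008.

\bibitem{CK} P.-E.~Caprace and M.~Kassabov. Tame automorphism groups with property (T) and alternating quotients. \emph{Trans. Amer. Math. Soc.} 376, 2023.

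\bibitem{CorHyp} Y.~de~Cornulier. A note on quotients of word hyperbolic groups with property (T). Preprint, 2005.

\bibitem{CorRel} Y.~de~Cornulier. Relative Kazhdan property. \emph{Ann. Sci. \'Ecole Norm. Sup.} 39, 2006.

\bibitem{CT} Y.~de~Cornulier and R.~Tessera. A characterization of relative Kazhdan property T for semidirect products with abelian groups. \emph{Ergodic Theory Dynam. Systems} 31, 2011.

\bibitem{Del} P.~Delsarte. Four fundamental parameters of a code and their combinatorial significance. \emph{Information and Control} 23, 1973.

\bibitem{DJ} J.~Dymara and T.~Januszkiewicz. Cohomology of buildings and of their automorphism groups. \emph{Invent. Math.} 150, 2002.

\bibitem{Ers} M.~Ershov. Kazhdan quotients of Golod--Shafarevich groups, with appendices by A.~Jaikin-Zapirain. \emph{Proc. Lond. Math. Soc.} 102, 2011.

\bibitem{EJ} M.~Ershov and A.~Jaikin-Zapirain. Property (T) for noncommutative universal lattices. \emph{Invent. Math.} 179, 2010.

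\bibitem{EJK} M.~Ershov, A.~Jaikin-Zapirain and M.~Kassabov. Property (T) for groups graded by root systems. \emph{Mem. Amer. Math. Soc.} 249, 2017.

\bibitem{FNW} M.~Fannes, B.~Nachtergaele and R.~F.~Werner. Finitely correlated states on quantum spin chains. \emph{Comm. Math. Phys.} 144, 1992.

\bibitem{FSS} F.~Fournier-Facio, R.~Sauer and E.~Schesler. Higher Brin--Thompson groups are Kazhdan. arXiv:2610.09524, 2026.

\bibitem{Gil} R.~Gilman. Finite quotients of the automorphism group of a free group. \emph{Canad. J. Math.} 29, 1977.

\bibitem{Hall} P.~Hall. The Eulerian functions of a group. \emph{Quart. J. Math.} 7, 1936.

\bibitem{HRV} P.~de~la Harpe, A.~G.~Robertson and A.~Valette. On the spectrum of the sum of generators for a finitely generated group. \emph{Israel J. Math.} 81, 1993.

\bibitem{Jez} U.~Jezernik. Representation and abelianization growth, particularly along expanding sequences. arXiv:2610.37399, 2026.

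\bibitem{KKN} M.~Kaluba, D.~Kielak and P.~W.~Nowak. On property (T) for $\Aut(F_n)$ and $\SL_n(\mathbb Z)$. \emph{Ann. of Math.} 193, 2021.

\bibitem{KNO} M.~Kaluba, P.~W.~Nowak and N.~Ozawa. $\Aut(F_5)$ has property (T). \emph{Math. Ann.} 375, 2019.

\bibitem{Kas07} M.~Kassabov. Symmetric groups and expander graphs. \emph{Invent. Math.} 170, 2007.

\bibitem{Kas11} M.~Kassabov. Subspace arrangements and property T. \emph{Groups Geom. Dyn.} 5, 2011.

\bibitem{Lub} A.~Lubotzky. \emph{Discrete groups, expanding graphs and invariant measures}. Birkh\"auser, 1994.

\bibitem{LS} A.~Lubotzky and Y.~Shomroni. Expansion in powers of simple groups of Lie type. arXiv:2611.21492, 2026.

\bibitem{MM} M.~Marcinkowski and P.~Mizerka. Sampling elements of a finite group: efficiency of the product replacement algorithm with an accumulator. arXiv preprint, December 2025.

\bibitem{Nek} V.~Nekrashevych. Simple groups of dynamical origin. \emph{Ergodic Theory Dynam. Systems} 39, 2019.

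\bibitem{OW} Y.~Ollivier and D.~T.~Wise. Kazhdan groups with infinite outer automorphism group. \emph{Trans. Amer. Math. Soc.} 359, 2007.

\bibitem{Oza} N.~Ozawa. Noncommutative real algebraic geometry of Kazhdan's property (T). \emph{J. Inst. Math. Jussieu} 15, 2016.

\bibitem{Sha} Y.~Shalom. Rigidity of commensurators and irreducible lattices. \emph{Invent. Math.} 141, 2000.

\bibitem{SS} M.~Sipser and D.~A.~Spielman. Expander codes. \emph{IEEE Trans. Inform. Theory} 42, 1996.

\bibitem{Tan} R.~M.~Tanner. A recursive approach to low complexity codes. \emph{IEEE Trans. Inform. Theory} 27, 1981.

\end{thebibliography}

\end{document}
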